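\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\arc}{\mathsf{e}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sinc}{sinc}
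\DeclareMathOperator{\Var}{Var}

\title{Temperature chaos in a two-dimensional elastic glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the discrete Gaussian surface over a uniformly random substrate, in a box of size $L$ in the square lattice with subdivided edges. A dislocation in this surface is joined to the boundary by a defect line. Droplet theory predicts that at inverse temperature $\beta$ this line forgets its ground state position once $L$ exceeds $\beta^{12/5}$. We prove that chaos sets in by this scale. If $L \ge \beta^{12/5+\ep}$, then the normalized mean signed overlap of the two lines is polynomially small, and the free energy of the dislocation differs from its ground state energy by at least $L^{-o(1)}$ in mean square. There is no chaos when $L \le \beta^{1/2-\ep}$.

The proof separates the two temperatures in Fourier space. It uses a spanning tree description of the ground state and estimates for loop-erased random walk.
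\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Elastic glasses and the overlap length}

Here is a simple way to build a random surface. At each vertex $v$ of a planar lattice, choose an independent uniform number $a_v \in [0,1)$, the height of a substrate. A crystal grows on the substrate in whole layers, so its height satisfies $\phi_v \in a_v + \Z$. Give the surface $\phi$ the weight $\exp(-\beta |\nabla \phi|^2/2)$. This is the discrete Gaussian model on a disordered substrate \cite{TD, RB, GS}. It is a standard lattice model of the Cardy--Ostlund glass \cite{CO}, a phase that also describes planar arrays of flux lines pinned by impurities.

How closely does the surface at a very low temperature resemble its ground state? The droplet theory of Bray and Moore \cite{BrM} and Fisher and Huse \cite{FH1, FH2} predicts that in a glass, any change of temperature rearranges the equilibrium state on all scales beyond some \textbf{overlap length}. This is known as \textbf{temperature chaos}.

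The prediction is easiest to explain for a single step in the surface. A step that travels a distance $L$ should have about $L^{5/4}$ edges \cite{Mid}, and the best competing routes should differ from it in energy by $O(1)$. A fraction $\beta^{-1}$ of the edges lie next to a local excitation of energy $O(\beta^{-1})$. Each of these changes the free energy of the step by about $\beta^{-1}$, with a random sign. This count is due to Aspelmeier, Bray and Moore \cite{ABM}, who made it for spin glasses. It gives a total change of order
$$
\beta^{-1} \big(\beta^{-1} L^{5/4}\big)^{1/2} = \beta^{-3/2} L^{5/8}.
$$
The step should move when this is of order one, that is, when
\begin{equation}
\label{E:heuristic}
L \approx \beta^{12/5}.
\end{equation}
The goal of this paper is to prove that chaos occurs beyond the scale \eqref{E:heuristic}.

\subsection{Dislocations and defect lines}

We create a step by inserting a dislocation, as in the numerical work \cite{Mid, PR}. The unit squares centred at the points of $D = \{-L, \dots, L\}^2$ are called \textbf{cells}. We write $o$ for the central cell and $\partial$ for the unbounded face. The sides of the cells are called \textbf{bonds}, and $B$ is the set of bonds. Placing an extra vertex at the midpoint of each bond $b$ splits it into two \textbf{edges} $b^1, b^2$. The resulting graph $(V,E)$ is a box in the Lieb lattice. We orient all bonds and edges rightwards or upwards, with $b^1$ preceding $b^2$.

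A field $u \in \R^E$ can also be read as a flow between faces, in which $u(e)$ units cross the edge $e$ from its left to its right. The net flow out of a cell $x$ is the circulation of $u$ around $x$, which we denote by $\curl u(x)$. The fields with zero curl are exactly the gradients $\nabla \phi$ with $\phi \in \R^V$. The total flow across a bond is $\bar u_b = u(b^1) + u(b^2)$. We use $|u|$ and $u \cdot v$ for the Euclidean norm and inner product.

\begin{definition}
Fix a corner $v_0$ of the box. Set $a_{v_0} = 0$, and let the remaining \textbf{phases} $a_v$ be independent and uniform on $\R/\Z$. For $q \in \{0,1\}$ define
$$
\cX^q(a) = \{\nabla a + n : n \in \Z^E,\ \curl n = q \one_o\}, \qquad
Z^q_\beta = \sum_{\eta \in \cX^q(a)} e^{-\beta H(\eta)}, \qquad H(\eta) = \tfrac12 |\eta|^2.
$$
Given $a$, let $\eta^0, \eta^1$ be independent samples from the two Gibbs measures, and write $\langle \cdot \rangle$ for the average over these samples. The \textbf{defect flow} and the \textbf{dislocation free energy} are
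$$
W = \bar\eta^1 - \bar\eta^0 \in \Z^B, \qquad Y_\beta = -\beta^{-1} \log (Z^1_\beta/Z^0_\beta).
$$
When $\eta^0, \eta^1$ are replaced by the minimizers of $H$, we call the defect flow $\ga$, and we set $Y_\infty = H(\eta^1) - H(\eta^0)$.
\end{definition}

Thus $\cX^0(a)$ consists of the gradients of surfaces over $a$ with free boundary conditions, and $\cX^1(a)$ describes the same surfaces with a screw dislocation at $o$. For a random vector $X$ we write $\|X\|^2 = \E |X|^2$, where $\E$ averages over all randomness.

The minimizers are almost surely unique, and $\ga$ is the unit flow along a simple path from $o$ to $\partial$, which we call the \textbf{defect line}. We will see that it has the law of a loop-erased random walk. In particular, its expected length is
\begin{equation}
\label{E:length}
\|\ga\|^2 = L^{5/4+o(1)}.
\end{equation}
At positive temperature, $W$ consists of a path from $o$ to $\partial$ together with thermal loops.

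\subsection{Chaos in temperature}

There are many ways to extract a single line from $W$. Our first theorem covers all of them.

\begin{theorem}
\label{T:line}
Fix $\ep > 0$. For all large enough $L$ and all $1 \le \beta \le L^{5/12 - \ep}$,
\begin{equation}
\label{E:main}
\big\|\E(\ga \mid W)\big\| \le L^{-\ep/4} \|\ga\|
\qquad \text{and} \qquad
\big|\E \, \ga \cdot \langle W \rangle\big| \le L^{-\ep/4} \|\ga\| \, \|\langle W \rangle\|.
\end{equation}
\end{theorem}

To interpret this, let $\ga'$ be any oriented path computed from $W$. The \textbf{signed overlap} $\ga \cdot \ga'$ counts the bonds that the two paths cross in the same direction, minus those that they cross in opposite directions. By \eqref{E:main}, its mean is at most $L^{-\ep/4}$ times the geometric mean of the two expected lengths.

The second theorem involves no sampling. It is the form of chaos used to derive \eqref{E:heuristic}.

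\begin{theorem}
\label{T:energy}
Fix $\ep, \kappa > 0$. For all large enough $L$ and all $1 \le \beta \le L^{5/12 - \ep}$,
$$
\Var(Y_\beta - Y_\infty) \ge L^{-\kappa}.
$$
\end{theorem}

For comparison, $\Var Y_\infty = O(\log^2 L)$ by Lemma \ref{L:variance}. So up to a factor $L^{o(1)}$, heating to the tiny temperature $L^{-5/12+\ep}$ changes the cost of the dislocation at least as much as replacing the whole substrate does.

Chaos disappears at temperatures that are a sufficiently small power of $L$.

\begin{prop}
\label{P:no-chaos}
Fix $\ep > 0$. If $\beta \ge L^{2+\ep}$, then $|Y_\beta - Y_\infty| = O(L^{-\ep})$ and $\p(W = \ga) \to 1$ as $L \to \infty$.
\end{prop}

The overlap length therefore lies between $\beta^{1/2-o(1)}$ and $\beta^{12/5+o(1)}$. The upper bound has the predicted exponent, but we do not prove a matching lower bound. The results have three other limits. One of the two temperatures being compared is zero, and the overlap in Theorem \ref{T:line} is signed and averaged. Also, Section \ref{S:spectrum} uses the vertices of degree two, so the square lattice without subdivision is not covered.

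\subsection{Further related work}

In physics, chaos in the Cardy--Ostlund glass was derived near the glass transition by Hwa and Fisher \cite{HF}. Le Doussal \cite{LD} studied chaos in pinned elastic systems by functional renormalization. Rieger and Blasum \cite{RB} tested numerically the sensitivity of the ground state to changes in the substrate. Middleton \cite{Mid} measured the dimension of defect lines as $1.250 \pm 0.003$.

Rigorous work on temperature chaos has mostly concerned mean field spin glasses; see Panchenko \cite{Pan}, Ben Arous, Subag and Zeitouni \cite{BSZ}, and Aronow and Lopatto \cite{AL}. The closest result to ours is that of Ganguly, Ginsburg and Himwich \cite{GGH}, who prove asymptotic decoupling across temperatures for the free energy profiles of the continuum directed polymer. We know of no earlier rigorous result on temperature chaos for periodic elastic media.

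Several ingredients come from elsewhere. Proposition \ref{P:tree} is a probabilistic form of the decomposition of the Voronoi cell of a flow lattice into pieces indexed by spanning trees; see de Jong and Shokrieh \cite[Section 7]{dJS}, and also \cite{ABKS}. The study of sensitivity through the Fourier spectrum goes back to Benjamini, Kalai and Schramm \cite{BKS}, and was developed by Garban, Pete and Schramm \cite{GPS}. The principle that a small variance and a large gradient force chaos in the disorder is due to Chatterjee \cite{Cha}. The estimates on loop-erased walk come from Kenyon \cite{Ken}, Masson \cite{Mas}, and Barlow and Masson \cite{BM1, BM2}.

\subsection{Plan of the paper and the ideas behind the proofs}

The droplet argument needs a description of the Gibbs measure near a step. We do not obtain one. Essentially all we use about positive temperature is that Gibbs averages are smooth on the scale $1/\beta$ in each midpoint phase. Their Fourier series in the disorder are therefore almost \emph{band-limited}: no midpoint carries a frequency much larger than $\beta$. The task is to show that $\ga$ is almost orthogonal to all band-limited functions, which is a question about zero temperature only.

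In Section \ref{S:trees} we encode the disorder by a uniform spanning tree and independent uniform labels, in such a way that $\ga$ is a branch of the tree. In Section \ref{S:spectrum} we use this encoding to study the Fourier coefficients of an arbitrary function of the tree. Their dependence on the midpoint frequencies turns out to be explicit. Roughly, every bond that takes part in a Fourier mode has a chance of order $\Lambda^{-3}$ to carry a frequency above $\Lambda$, independently of the other bonds. Hence the band-limited modes involve at most about $\beta^3$ bonds. This is Theorem \ref{T:spectrum}, the main new step.

On the other hand, $\ga$ is the gradient of $Y_\infty$ up to a constant, and $Y_\infty$ has small variance. Together with a stability estimate from Section \ref{S:stability}, this forces the typical modes of $\ga$ to involve about $L^{5/4}$ bonds. The two counts are incompatible when $L^{5/4} \gg \beta^3$, which is the condition in \eqref{E:heuristic}. Section \ref{S:chaos} makes this precise, and Appendix \ref{A:lerw} contains the estimates on loop-erased walk.

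Throughout, $c, C > 0$ are constants that may change from line to line. They never depend on $L$ or $\beta$.

\section{Ground states and spanning trees}
\label{S:trees}

\subsection{Flows and shifts}

We use two dual graphs on the vertex set $D \cup \{\partial\}$. The \textbf{wired box} has one link for each bond. The \textbf{doubled box} has one link for each edge, and we identify links with the bonds or edges that they cross. An \textbf{arc} $\arc$ is an oriented link of the doubled box. For $u \in \R^E$, we write $u(\arc)$ for the flow along $\arc$.

Let $P$ be the orthogonal projection of $\R^E$ onto gradients. If $\curl n = \one_o$, then $\om = (1-P)n$ does not depend on $n$. It is the unit electric current from $o$ to $\partial$, and it takes equal values on the two halves of each bond. Let $G$ be the inverse of the graph Laplacian on $D$ with Dirichlet condition at $\partial$. We have
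\begin{equation}
\label{E:green}
|\bar \om|^2 = G(o,o), \qquad \max_x G(x,x) \le C \log L.
\end{equation}

For $u \in \R^E$, write $Pu = \nabla f$ with $f(v_0) = 0$, and define the \textbf{shift} $\tau_u a = a + f$. Shifts preserve the law of $a$. For any $n \in \Z^E$ with $\curl n = \one_o$,
\begin{equation}
\label{E:shift}
\cX^q(\tau_u a) = \cX^q(a) + Pu, \qquad \cX^1(a) = \om + \cX^0(\tau_n a).
\end{equation}
For $u \in \R^B$, we define $\tau_u$ by placing the value $u_b$ on both halves of $b$.

The following identity will be used repeatedly. If $J \in \R^E$, $\eta = PJ$ and $\curl n = q\one_o$, then
\begin{equation}
\label{E:energy}
H(\eta + n) - H(\eta) = -q \, J \cdot \om + \sum_{e \in E} \Big(J(e) n(e) + \tfrac12 n(e)^2\Big).
\end{equation}
Indeed, $(J - \eta) \cdot n = J \cdot (1-P) n = q\, J \cdot \om$. If $|J(e)| \le 1/2$ and $n(e) \in \Z$, then the term of $e$ in \eqref{E:energy} is nonnegative.

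\subsection{The tree representation}

For $J \in \R^E$, write $PJ = \nabla \phi$ with $\phi_{v_0} = 0$, and let $a(J) = \phi \bmod 1$. Then $PJ \in \cX^0(a(J))$. Let $\cT$ be a spanning tree of the doubled box, oriented towards $\partial$. Define $Q_\cT$ to be the set of fields $J$ with $J(\arc) = -1/2$ on every arc of $\cT$, and $|J(e)| < 1/2$ on every other edge. We call the values on these other edges \textbf{labels}.

\begin{prop}
\label{P:tree}
Almost surely there is a unique pair $(\cT, J)$ with $J \in Q_\cT$ and $a(J) = a$. The tree $\cT$ is uniform, and given $\cT$ the labels are independent and uniform on $(-1/2,1/2)$. If $\Gamma$ is the unit flow along the path of $\cT$ from $o$ to $\partial$, then the unique minimizers of $H$ on $\cX^0(a)$ and $\cX^1(a)$ are $PJ$ and $PJ + \Gamma$. In particular,
$$
\ga = \bar \Gamma, \qquad Y_\infty = -J \cdot \om.
$$
\end{prop}

\begin{proof}
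Let $J \in Q_\cT$ and $n \in \Z^E$. The sum in \eqref{E:energy} is nonnegative. It vanishes exactly when $n$ uses only arcs of $\cT$, each at most once. This means $n = 0$ if $q = 0$, and $n = \Gamma$ if $q = 1$. This proves the claims about minimizers.

Next, take any $a$, and let $\eta$ minimize $H$ on $\cX^0(a)$. Give each arc the cost $1/2 + \eta(\arc)$. Crossing one edge in both directions costs $1$. The cost of any other simple directed cycle is the change in $H$ when this cycle is added to $\eta$, which is nonnegative. So the least cost $h(x)$ of a walk from $x$ to $\partial$ is finite, and $h(\partial) = 0$. For an arc from $x$ to $y$, set
\begin{equation}
\label{E:potential}
J(\arc) = \eta(\arc) + h(y) - h(x).
\end{equation}
Then $PJ = \eta$, and $J(\arc) \ge -1/2$ for every arc, with equality along cheapest walks. Thus $J$ lies in the closure of some $Q_\cT$. The boundaries of these cubes account for a null set of phases, since each cube has dimension $\#E - \#D = \#V - 1$.

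Conversely, suppose $J \in Q_\cT$ and $a(J) = a$. Then $\eta = PJ$ is determined by $a$. Since $J - \eta$ is orthogonal to all flows with zero curl, \eqref{E:potential} holds for some $h$ with $h(\partial) = 0$. Every walk from $x$ to $\partial$ then costs at least $h(x)$, and the walk along $\cT$ costs exactly $h(x)$. So $h$, $J$ and $\cT$ are determined by $a$.

It remains to check that the affine map from labels to $\phi$ has the same Jacobian for every $\cT$. By planar duality, the edges carrying labels form a spanning tree of $(V,E)$. The map from labels to the divergence $(\nabla^* J(v))_{v \ne v_0}$ is given by the reduced incidence matrix of this tree, which has determinant $\pm 1$. Finally, $\nabla^* J = \nabla^* \nabla \phi$, and this equation determines $\phi$ by a linear map that does not involve $\cT$.
\end{proof}

Let $T$ be the set of bonds that have a half in $\cT$. Then $T$ is a uniform spanning tree of the wired box, and $\ga$ is its branch from $o$. Given $T$, the tree $\cT$ picks one half of each bond of $T$ by independent fair coins.

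\subsection{The dislocation energy}

\begin{lemma}
\label{L:variance}
We have $\Var Y_\infty \le C \log^2 L$. Moreover, $Y_\infty$ is a Lipschitz function of $a$, and for each $u \in \R^B$, almost surely
\begin{equation}
\label{E:derivative}
\frac{d}{dt} Y_\infty(\tau_{tu} a)\Big|_{t=0} = (\ga - \bar \om) \cdot u.
\end{equation}
\end{lemma}

\begin{proof}
Each of the two minimal energies is locally a minimum of finitely many quadratic functions of $a$, so $Y_\infty$ is Lipschitz. By \eqref{E:shift} and the uniqueness of the minimizers, the derivative equals $\Gamma \cdot Pu = (\Gamma - \om) \cdot u$. This is \eqref{E:derivative}.

By Proposition \ref{P:tree}, $\Var(Y_\infty \mid \cT) \le |\om|^2/12$. Also, $\E(Y_\infty \mid \cT)$ is one quarter of the sum of $\bar\om$ over the oriented links of $T$. Consider two oriented links $xx'$ and $yy'$ that start at distinct cells. By the matrix-tree theorem, we can count the trees containing both by replacing rows $x$ and $y$ of the Laplacian with $\one_x - \one_{x'}$ and $\one_y - \one_{y'}$. So both lie in $T$ with probability
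$$
\det \begin{pmatrix} G(x,x) - G(x',x) & G(x,y) - G(x',y) \\ G(y,x) - G(y',x) & G(y,y) - G(y',y) \end{pmatrix}.
$$
The diagonal entries are the two individual probabilities, so the covariance is minus the product of the other two entries. The pair therefore contributes at most
$$
\bar\om(xx')^2 \big(G(y,x) - G(y',x)\big)^2 + \bar\om(yy')^2 \big(G(x,y) - G(x',y)\big)^2
$$
to the variance. The sum of $(G(y,x) - G(y',x))^2$ over all oriented links $yy'$ is at most $2G(x,x)$. Pairs that start at the same cell contribute at most $C|\bar \om|^2$ in total. Hence $\Var Y_\infty \le C |\bar\om|^2 \max_x G(x,x)$, and \eqref{E:green} finishes the proof.
\end{proof}

\subsection{Very low temperatures}

We first record a crude bound. If $|J(e)| \le 1/2$ for all $e$, then the sum in \eqref{E:energy} is at least $\sum_e (n(e)^2 - |n(e)|)/2$. Let $H^q_{\min}$ be the minimum of $H$ on $\cX^q(a)$. Summing freely over $n \in \Z^E$ gives
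\begin{equation}
\label{E:crude}
1 \le \sum_{\eta \in \cX^q(a)} e^{-\beta (H(\eta) - H^q_{\min})} \le e^{CL^2} \qquad \text{for } \beta \ge 1/2.
\end{equation}
For $\beta \ge 1$, apply this at $\beta/2$ and use Jensen's inequality to get $\langle H(\eta^q)\rangle \le H^q_{\min} + CL^2$. Since $H^q_{\min} \le CL^2$, it follows that
\begin{equation}
\label{E:W-norm}
\|W\| \le CL.
\end{equation}

\begin{proof}[Proof of Proposition \ref{P:no-chaos}]
By \eqref{E:crude}, $|Y_\beta - Y_\infty| \le CL^2/\beta$. For the second claim, let $\mathcal V$ be the image of $[-1/2,1/2]^E$ under $P$. By \eqref{E:energy}, each point of $\mathcal V$ is a minimizer for its own phases. As minimizers are almost surely unique, Proposition \ref{P:tree} shows that the minimizer on $\cX^0(a)$ is uniform on the convex set $\mathcal V$.

Set $\delta = L^{-2-\ep/2}$. With probability $(1-\delta)^{\#V-1} = 1 - o(1)$, the minimizer lies in $(1-\delta)\mathcal V$. In this case \eqref{E:energy} shows that adding $n$ costs at least $\delta \sum_e |n(e)|/2$. All other configurations then have total Gibbs probability at most
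$$
\Big(\sum_{m \in \Z} e^{-\beta \delta |m|/2}\Big)^{\#E} - 1 = o(1).
$$
The same holds for $\cX^1(a)$ by \eqref{E:shift}, because $\om$ is orthogonal to gradients.
\end{proof}

\section{The Fourier spectrum of the tree}
\label{S:spectrum}

\subsection{Frequencies}

Let $\cJ$ be the set of gradient fields $j \in \R^E$ whose divergence $\nabla^* j$ is an integer at every vertex. The characters of the torus of phases are
$$
\chi_j(a) = e^{2\pi i \, j \cdot \nabla a}, \qquad j \in \cJ.
$$
We write $\hat g(j) = \E\, g \overline{\chi_j}$ for Fourier coefficients. To each $j \in \cJ$ we attach the quantities
$$
s_b = j(b^1) + j(b^2), \qquad k_b = j(b^1) - j(b^2), \qquad N(j) = \sum_{b \in B} \min(s_b^2, 1).
$$
The integer $k_b$ is the frequency of $\chi_j$ in the phase at the midpoint of $b$. The vector $s$ describes the effect of shifts:
\begin{equation}
\label{E:char-shift}
\chi_j(\tau_u a) = e^{2\pi i \, s \cdot u} \chi_j(a), \qquad u \in \R^B.
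\end{equation}
We think of $N(j)$ as the number of bonds that take part in the mode $j$. For $\Lambda \ge 1$, let
$$
\cJ_\Lambda = \{ j \in \cJ : |k_b| \le \Lambda \text{ for all } b \in B\},
$$
and let $\Pi_\Lambda$ be the orthogonal projection onto the span of the corresponding characters.

\begin{theorem}
\label{T:spectrum}
For all large enough $L$, all $\Lambda \ge 1$, and every function $g$ of $T$ with $|g| \le 1$,
$$
\sum_{j \in \cJ_\Lambda : \, N(j) \ge \Lambda^3 \log^4 L} |\hat g(j)|^2 \le 2 e^{-c \log^2 L}.
$$
\end{theorem}

The proof starts from a product formula. Let $\sinc x = \sin(\pi x)/(\pi x)$. When a bond $b$ is understood, we write $j_1 = j(b^1)$ and $j_2 = j(b^2)$.

\begin{lemma}
\label{L:product}
For $b \in T$, let $\sigma = \pm 1$ record whether $T$ crosses $b$ from left to right or from right to left. Every function $g$ of $T$ satisfies $\hat g(j) = \E \big[ g \prod_b M_b \big]$, where
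$$
M_b = \begin{cases} \sinc j_1 \, \sinc j_2, & b \notin T, \\[2pt]
\frac12 \big( e^{i\pi \sigma j_1} \sinc j_2 + e^{i \pi \sigma j_2} \sinc j_1 \big), & b \in T. \end{cases}
$$
\end{lemma}

\begin{proof}
Let $J$ be as in Proposition \ref{P:tree}. The fields $\nabla a$ and $PJ$ differ by the gradient of an integer function, and $Pj = j$. Hence $\chi_j(a) = e^{2\pi i \, j \cdot J}$. Now average $\overline{\chi_j}$ over the labels, and then over the choice of halves.
\end{proof}

\subsection{Proof of Theorem \ref{T:spectrum}}

Since $k_b$ is an integer, $j_1$ and $j_2$ are congruent modulo $1$ to the same number $\al_b \in [-1/2,1/2)$. Call $b$ \textbf{rough} if $|\al_b| \ge 1/8$, and \textbf{smooth} otherwise.

We group modes according to $\al$. If there are many rough bonds, then only a tiny fraction of the mass of the group lies in $\cJ_\Lambda$. There are not many groups with few rough bonds, and in each of them $N$ has an exponential tail, so these can be handled by a union bound.

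\begin{proof}[Proof of Theorem \ref{T:spectrum}]
Set $n = \Lambda^3 \log^2 L$. Adding to $j$ the gradient of an integer function supported on midpoints preserves $\cJ$. Hence, once $\al$ and $s$ are fixed, the numbers $j_1 \in \al_b + \Z$ can be chosen freely and separately at each bond, with $j_2 = s_b - j_1$. The frequency $k_b = 2j_1 - s_b$ then runs through a coset of $2\Z$.

\textbf{Step 1: At least $n$ rough bonds.}
Fix $\al$ and $s$, and let $b$ be rough. We have
\begin{align*}
\sin \pi j_1 \, \sin \pi j_2 &= (-1)^{s_b - 2\al_b} \sin^2 \pi \al_b, \\
e^{i\pi\sigma j_1} \sin \pi j_2 = e^{i\pi\sigma j_2} \sin \pi j_1 &= (-1)^{s_b - 2\al_b} e^{i \pi \sigma \al_b} \sin \pi \al_b.
\end{align*}
Also, $1/j_1 + 1/j_2 = s_b/(j_1j_2)$. So in both cases of Lemma \ref{L:product}, $M_b$ equals $1/(j_1 j_2)$ times a factor that does not depend on the choice of $j_1$. The term $1/(j_1j_2)$ does not involve $T$, and comes out of the expectation. Therefore $|\hat g(j)|^2$ depends on the frequencies at the rough bonds only through the product
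$$
\prod_{b \text{ rough}} w_b(k_b), \qquad \text{where} \quad w_b(k) = \frac{1}{j_1^2 j_2^2} = \frac{16}{(s_b^2 - k^2)^2}.
$$

We claim that the values $|k| > \Lambda$ carry at least a fraction $c\Lambda^{-3}$ of the total mass of $w_b$. Note that $w_b(k) \ge k^{-4}$ when $|k| > |s_b|$.
\begin{itemize}[nosep]
\item If $|s_b| \le 2\Lambda$, then the values $|k| > 2\Lambda$ have mass at least $c \Lambda^{-3}$. The total mass is at most $64 \sum_{j_1} j_1^{-2} \le C$, since $|j_1|, |j_2| \ge 1/8$.
\item If $|s_b| > 2\Lambda$, then the values $|k| > |s_b|$ have mass at least $c|s_b|^{-3}$. The values $|k| \le \Lambda$ have mass at most $C \Lambda s_b^{-4} \le C|s_b|^{-3}$.
\end{itemize}
This proves the claim. Now multiply over the rough bonds, and sum over all remaining variables. Since $\sum_j |\hat g(j)|^2 \le 1$, the modes in $\cJ_\Lambda$ with at least $n$ rough bonds have mass at most
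$$
(1 - c\Lambda^{-3})^n \le e^{-c \log^2 L}.
$$

\textbf{Step 2: Counting the other values of $\al$.}
Regard $\al$ as a field on edges. Since $j - \al$ is integer-valued, the divergence and the curl of $\al$ are integers. They are bounded by $4$, and together they determine $\al$. The divergence vanishes at midpoints. At any other vertex it is a sum of at most four terms, while the curl at a cell is a sum of eight terms. So a nonzero value can only occur at an endpoint of a rough bond, or at a cell next to one. If there are fewer than $n$ rough bonds, then there are at most $4n$ such places. The number of possible fields $\al$ is therefore at most $L^{Cn}$.

\textbf{Step 3: An exponential moment for fixed $\al$.}
We show that there is a constant $\lambda > 0$ such that for each $\al$ with fewer than $n$ rough bonds,
\begin{equation}
\label{E:exp-moment}
\sum_{j \text{ with this } \al} |\hat g(j)|^2 e^{\lambda N(j)} \le e^n.
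\end{equation}
By Jensen's inequality, $|\hat g(j)|^2 \le \E \prod_b |M_b|^2$. Fix $T$ and $s$, and sum over $j_1$ at each bond using the identity
$$
\sum_{m \in \Z} \sinc(x + m) \sinc(y - m) = \sinc(x+y).
$$

First let $b \in T$. The cross term in $|M_b|^2$ has the factor $\cos \pi k_b = \pm 1$, which does not depend on $j_1$. Hence for some constant $c_0 \in (0,1)$,
$$
\sum_{j_1} |M_b|^2 \le \tfrac12 (1 + |\sinc s_b|) \le e^{-2c_0 \min(s_b^2, 1)}.
$$
Take $\lambda \le c_0$ and multiply by $e^{\lambda \min(s_b^2,1)}$. The result is at most $1$. If $b$ is smooth, it is at most $e^{-c_0 \al_b^2}$, because $s_b \in 2\al_b + \Z$ forces $|s_b| \ge |\al_b|$.

Now let $b \notin T$. Then $p_b(s_b) = \sum_{j_1} |M_b|^2$ is a probability distribution on $2\al_b + \Z$, and $p_b(2\al_b) \ge \sinc^4 \al_b \ge 1 - C\al_b^2$. Thus
$$
\sum_{s_b} p_b(s_b) e^{\lambda \min(s_b^2, 1)} \le e^{C\lambda \al_b^2}.
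$$

The vector $s$ is a flow without sources on the wired box, so it is determined by its values off $T$. Summing freely over those values, we bound the left side of \eqref{E:exp-moment} by
$$
\exp\Big(C\lambda \sum_b \al_b^2\Big) \; \E \exp\Big(-c_0 \sum_{b \text{ smooth}} \al_b^2 \, \one(b \in T)\Big).
$$
The indicators $\one(b \in T)$ are negatively associated \cite{FM}, so the expectation is at most the product of the expectations for single bonds. Also, $\p(b \in T) \ge 1/4$, since this probability is the effective resistance across a link with an endpoint of degree four. So the expectation is at most $\exp(-c \sum_{b \text{ smooth}} \al_b^2)$. For small enough $\lambda$, the smooth bonds contribute a factor at most $1$, and the rough bonds contribute at most $e^n$. This proves \eqref{E:exp-moment}.

By Steps 2 and 3, the modes with fewer than $n$ rough bonds and $N(j) \ge n \log^2 L$ have mass at most $L^{Cn} e^{n - \lambda n \log^2 L}$. For large $L$ this is at most $e^{-n} \le e^{-\log^2 L}$. Together with Step 1, this gives the theorem.
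\end{proof}

\section{Stability of the defect line}
\label{S:stability}

Lemma \ref{L:variance} will show that $|s|^2$ is large on the typical modes of $\ga$. To conclude that $N$ is large, we must rule out modes in which a few huge coordinates make up most of $|s|^2$. We do this by bounding the rate at which $\ga$ changes under shifts.

For $b \notin T$, let $C_b \in \{0, \pm 1\}^B$ be a unit flow around the cycle that $b$ forms with $T$. Its length is $|C_b|^2$. Define
$$
\cM = \{ b \notin T : C_b \text{ shares a link with } \ga\}, \qquad
\cP = \{ b \in \cM : \text{the link } b \text{ has an endpoint on } \ga\}.
$$
Here $\partial$ counts as a point of $\ga$. The bonds in $\cP$ play the role of pivotal edges.

\begin{lemma}
\label{L:rate}
For every $u \in \R^B$ and $b' \in B$,
$$
\E \big|\ga_{b'}(\tau_u a) - \ga_{b'}(a)\big| \le 2\, \E \sum_{b \in \cP} |u \cdot C_b| \, |C_b(b')|.
$$
\end{lemma}

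\begin{proof}
Since shifts preserve the law of $a$, the left side is subadditive in $u$. So it is enough to prove the bound for $\theta u$, with an error $O(\theta^2)$ as $\theta \downarrow 0$. Here $L$ and $u$ are fixed.

Take $(\cT, J)$ from Proposition \ref{P:tree}. For an edge $e$ outside $\cT$, let $K_e$ be the unit flow around its cycle in the doubled box, with $K_e(e) = 1$. Define $J'$ by $J' = J$ on $\cT$, and $J'(e) = J(e) + \theta u \cdot \bar K_e$ elsewhere. Then $J' - J - \theta u$ is orthogonal to every $K_e$, so $PJ' = PJ + \theta Pu$. Thus $a(J') = \tau_{\theta u} a$. If $J' \in Q_\cT$, the defect line does not change.

Let $\delta = O(\theta)$ be a deterministic bound on how far any label moves. Outside an event of probability $O(\theta^2)$, at most one label starts within $3\delta$ of $\pm 1/2$. Suppose this is so, and that the label of $e$ leaves $[-1/2,1/2]$. Given $\cT$, this label leaves with probability $\theta |u \cdot \bar K_e|$. One arc $\arc$ across $e$ then has $1/2 + J'(\arc) \in [-\delta, 0)$. Let $K = \pm K_e$ be oriented along $\arc$.

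Call a flow \emph{admissible} if it uses only $\arc$ and the arcs of $\cT$, each at most once. Consider the sum in \eqref{E:energy} for $J'$. Its only possible negative term comes from using $\arc$ once, and is at least $-\delta$. Any flow that is not admissible has a term larger than $\delta$. So the new minimizer on $\cX^q$ is $PJ' + q\Gamma + K$ if $q\Gamma + K$ is admissible, and it is $PJ' + q\Gamma$ otherwise. The defect line therefore changes only if exactly one of $K$ and $\Gamma + K$ is admissible, and then it changes by $\pm \bar K$.

In that case $K$ must share an edge with $\Gamma$. We claim also that $\arc$ starts on $\Gamma$. If $K$ is admissible, follow it from a shared edge. It stays on $\Gamma$ until it takes $\arc$. If $\Gamma + K$ is admissible, follow this flow from $o$. It does not contain all of $\Gamma$, and it can leave $\Gamma$ only along $\arc$. This proves the claim.

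Finally, let $b$ be the bond containing $e$. If $b \in T$, then $\bar K = 0$. Otherwise $\bar K = \pm C_b$, and we have shown that $b \in \cP$. Each bond has two halves, which gives the factor $2$.
\end{proof}

The next lemma is a statement about uniform spanning trees. We prove it in Appendix \ref{A:lerw}.

\begin{lemma}
\label{L:cycles}
We have
$$
\E \sum_{b \in \cP} |C_b|^2 \le L^{5/4+o(1)}, \qquad \E \sum_{b \in \cP} |C_b|^3 \le L^{15/8+o(1)}.
$$
\end{lemma}

\begin{corollary}
\label{C:tails}
Uniformly in $R > 0$,
\begin{align}
\label{E:tail-one}
\sum_{j} \sum_{b : |s_b| \ge R} |\hat \ga_b(j)|^2 &\le R^{-1} L^{5/4+o(1)}, \\
\label{E:tail-all}
\sum_{j : |s| \ge R} |\hat \ga(j)|^2 &\le R^{-1} L^{15/8+o(1)}.
\end{align}
\end{corollary}

\begin{proof}
A coordinate of $\ga$ changes by at most $2$. So Parseval's identity, \eqref{E:char-shift} and Lemma \ref{L:rate} give
\begin{equation}
\label{E:parseval}
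\sum_j |\hat \ga_{b'}(j)|^2 \, |e^{2\pi i \, s \cdot u} - 1|^2 \le 4\, \E \sum_{b \in \cP} |u \cdot C_b| \, |C_b(b')|.
\end{equation}
For \eqref{E:tail-one}, take $u = t \one_{b'}$ and average over $t \in [0, 1/R]$. The average of $|e^{2\pi i t s_{b'}} - 1|^2$ is $2 - 2\sinc(2s_{b'}/R)$, which is at least $1$ when $|s_{b'}| \ge R$. Now sum over $b'$ and apply Lemma \ref{L:cycles}.

For \eqref{E:tail-all}, average \eqref{E:parseval} over $u$ with independent centred Gaussian coordinates of variance $R^{-2}$. The multiplier on the left becomes $2 - 2e^{-2\pi^2 |s|^2/R^2}$, which is at least $1$ when $|s| \ge R$. The average of $|u \cdot C_b|$ is at most $|C_b|/R$. Again sum over $b'$ and apply Lemma \ref{L:cycles}.
\end{proof}

\section{Comparing the two temperatures}
\label{S:chaos}

In this section we fix $\ep \in (0, 5/12]$, assume $1 \le \beta \le L^{5/12-\ep}$, and set
$$
\Lambda = L^{5/12 - 3\ep/4}, \qquad \Pi = \Pi_\Lambda.
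$$
We show that $\Pi$ almost fixes thermal quantities, and almost annihilates $\ga$.

\subsection{Thermal averages}

\begin{lemma}
\label{L:smooth}
For all large enough $L$, and every function $\Psi:\Z^B \to \R^B$ of polynomial growth,
$$
\big\|(1 - \Pi) \langle \Psi(W) \rangle\big\| \le L^{-10} \|\Psi(W)\|, \qquad \|(1-\Pi) Y_\beta\| \le L^{-10}.
$$
\end{lemma}

\begin{proof}
Fix a bond $b$. Let $t \in \R$ represent the phase at its midpoint, and hold all other phases fixed. Write $\eta^q = \nabla a + n^q$ and $\xi^q = \eta^q(b^1) - \eta^q(b^2)$. For fixed $n^q$, we have $\partial_t H(\eta^q) = \xi^q$ and $\partial_t \xi^q = 2$. So the law of $(n^0, n^1)$ at $t + h$ has density
\begin{equation}
\label{E:tilt}
\frac{e^{-h \beta (\xi^0 + \xi^1)}}{\langle e^{-h\beta (\xi^0 + \xi^1)} \rangle}
\end{equation}
with respect to its law at $t$.

Condition on $\eta^q$ up to changes of the height at the midpoint of $b$. Then $\xi^q$ ranges over a coset of $2\Z$, with weights proportional to $e^{-\beta (\xi^q)^2/4}$. Since $\beta \ge 1$, each moment of $\xi^q$ is bounded by a constant. Hence the $r$th derivative of \eqref{E:tilt} at $h = 0$ has second moment at most $C_r \beta^{2r}$.

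Let $F$ be a function of $(n^0,n^1)$ that has polynomial growth and does not depend on $t$. By the Cauchy--Schwarz inequality,
$$
|\partial_t^r \langle F \rangle|^2 \le C_r \beta^{2r} \langle |F|^2 \rangle.
$$
This applies to $F = \Psi(W)$. It also applies to $F = \xi^1 - \xi^0$, whose average is $\partial_t Y_\beta$. In particular, $|\partial_t^r Y_\beta|^2 \le C_r \beta^{2r}$ for $r \ge 1$.

Every mode outside $\cJ_\Lambda$ has $|k_b| > \Lambda$ for some $b$. By Parseval's identity and a sum over bonds,
$$
\big\|(1-\Pi)\langle \Psi(W) \rangle\big\|^2 \le C_r L^2 (\beta/\Lambda)^{2r} \|\Psi(W)\|^2,
\qquad \|(1-\Pi) Y_\beta\|^2 \le C_r L^2 (\beta/\Lambda)^{2r}.
$$
Since $\beta/\Lambda \le L^{-\ep/4}$, it suffices to take $r$ large in terms of $\ep$.
\end{proof}

\subsection{The ground state}

Taking Fourier coefficients in \eqref{E:derivative} gives
\begin{equation}
\label{E:gradient}
\hat \ga(0) = \bar\om, \qquad \hat \ga(j) = 2 \pi i \, \hat Y_\infty(j) \, s \quad \text{for } j \ne 0.
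\end{equation}

\begin{prop}
\label{P:orthogonal}
We have $\|\Pi \ga\| \le L^{-3\ep/8 + o(1)} \|\ga\|$.
\end{prop}

\begin{proof}
Let $R = L^{3\ep/4}$. We split the sum $\|\Pi\ga\|^2 = \sum_{j \in \cJ_\Lambda} \sum_b |\hat\ga_b(j)|^2$ into four parts.

The mode $j = 0$ contributes $O(\log L)$, by \eqref{E:green}. The modes with $N(j) \ge \Lambda^3 \log^4 L$ contribute $o(1)$, by Theorem \ref{T:spectrum} applied to each $\ga_b$. The terms with $|s_b| \ge R$ contribute at most $R^{-1} L^{5/4+o(1)}$, by \eqref{E:tail-one}.

For the remaining terms, note that $\sum_{b : |s_b| < R} s_b^2 \le R^2 N(j)$. By \eqref{E:gradient} and Lemma \ref{L:variance}, these terms contribute at most
$$
4\pi^2 R^2 \Lambda^3 \log^4 L \cdot \Var Y_\infty \le R^2 \Lambda^3 L^{o(1)}.
$$
Both $R^{-1} L^{5/4}$ and $R^2 \Lambda^3$ equal $L^{5/4 - 3\ep/4}$. The result now follows from \eqref{E:length}.
\end{proof}

\subsection{Proofs of the main theorems}

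\begin{proof}[Proof of Theorem \ref{T:line}]
Let $X = \langle \Psi(W) \rangle$, with $\Psi$ as in Lemma \ref{L:smooth}. Since $\ga$ is a function of $a$,
\begin{equation}
\label{E:final}
|\E \, \ga \cdot \Psi(W)| = |\E \, \ga \cdot X| \le \|\Pi \ga\| \|X\| + \|\ga\| \|(1-\Pi) X\|.
\end{equation}
By Proposition \ref{P:orthogonal} and Lemma \ref{L:smooth}, the right side is at most
$$
\|\ga\| \big( L^{-3\ep/8+o(1)} \|X\| + L^{-10} \|\Psi(W)\| \big).
$$
First take $\Psi(W) = \E(\ga \mid W)$, which is bounded. The left side of \eqref{E:final} is then $\|\Psi(W)\|^2$, and $\|X\| \le \|\Psi(W)\|$. This gives the first inequality in \eqref{E:main}.

Next take $\Psi(W) = W$. The flow $X$ carries one unit out of $o$ through four bonds, so $\|X\| \ge 1/2$. By \eqref{E:W-norm} we get $\|W\| \le CL\|X\|$, and the second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:energy}]
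Let $R = L^{5/8 + \kappa/4}$. By Proposition \ref{P:orthogonal}, \eqref{E:tail-all} and \eqref{E:length},
$$
\sum_{j \notin \cJ_\Lambda, \ |s| < R} |\hat\ga(j)|^2 = (1 - o(1)) \|\ga\|^2.
$$
On these modes, \eqref{E:gradient} gives $|\hat Y_\infty(j)| \ge |\hat \ga(j)|/(2\pi R)$. Hence $\|(1-\Pi) Y_\infty\| \ge L^{-\kappa/4 - o(1)}$. The projection $1 - \Pi$ kills constants, so by Lemma \ref{L:smooth},
\[
\Var(Y_\beta - Y_\infty)^{1/2} \ge \|(1-\Pi)(Y_\beta - Y_\infty)\| \ge L^{-\kappa/4 - o(1)} - L^{-10}.
\]
We may assume $\kappa < 1$, and the theorem follows.
\end{proof}

\appendix
\section{Loop-erased walk estimates}
\label{A:lerw}

Here we prove \eqref{E:length} and Lemma \ref{L:cycles}. By Wilson's algorithm \cite{Wil}, the branch of $T$ from a cell is the loop-erasure of a simple random walk stopped on leaving $D$. Further branches are obtained by running walks until they hit the part of the tree already built.

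We quote two sets of estimates. They are due to Barlow and Masson, and we have inserted the growth exponent $5/4$ from \cite{Ken, Mas}. Let $\mathbb B(x,r)$ be the Euclidean ball in $\Z^2$. Fix a small $\kappa > 0$; constants in this appendix may depend on $\kappa$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BM1}}]
\label{T:BM-length}
The branch of $T$ from $o$ has expected length $L^{5/4+o(1)}$. The branch from any given cell is longer than $L^{5/4+\kappa}$ with probability at most $Ce^{-L^c}$.
\end{theorem}

The first statement is \eqref{E:length}.

\begin{theorem}[{\cite[Corollary 3.4, Theorem 3.9, Lemma 3.12 and Theorem 6.7]{BM1}}]
\label{T:BM-local}
Let $1 \le r \le L$, and let $U \subset \Z^2$ be a finite set containing $\mathbb B(x,4r)$. Loop-erase a random walk from $x$ stopped on leaving $U$, and let $\pi$ be the part of the resulting path up to its first exit from $\mathbb B(x,r)$.
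\begin{enumerate}[label=(\roman*), nosep]
\item The path $\pi$ has fewer than $r^{5/4} L^{-\kappa}$ steps with probability at most $Ce^{-L^c}$.
\item An independent walk, started at a neighbour of $x$ and stopped on leaving $\mathbb B(x,r)$, avoids $\pi$ with probability at most $Cr^{-3/4+\kappa}$.
\end{enumerate}
\end{theorem}

In \cite{BM1}, both estimates are given for the infinite loop-erased walk, and Corollary 3.4 there compares its law with that of $\pi$ up to constants. See also \cite[Section 2]{BM2}.

\begin{proof}[Proof of Lemma \ref{L:cycles}]
Each cycle $C_b$ consists of $b$ and parts of two branches. By Theorem \ref{T:BM-length}, all these cycles have length at most $3L^{5/4+\kappa}$, outside an event of probability $CL^2e^{-L^c}$. So the second bound follows from the first.

\textbf{Step 1: Reduction to $\cM$.}
We claim that
\begin{equation}
\label{E:swap}
\E \sum_{b \in \cP} |C_b|^2 \le 4\, \E\, \#\cM.
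\end{equation}
Group the pairs $(T,b)$ with $b \notin T$ according to the graph $S = T \cup \{b\}$. This graph has a single cycle, say of length $\ell$. It arises from exactly $\ell$ pairs, one for each link of the cycle.

Let $x$ and $y$ be the points of the cycle that are closest in $S$ to $o$ and $\partial$. If $x = y$, then none of the $\ell$ pairs has $b \in \cM$. If $x \ne y$, then all of them do, since $\ga$ follows the side of the cycle from $x$ to $y$ that avoids $b$. In this case $b \in \cP$ only if $b$ is incident to $x$ or $y$, which holds for at most four pairs. So $S$ contributes at most $4\ell$ to the sum on the left of \eqref{E:swap}, and $\ell$ to the count of $\cM$. This proves \eqref{E:swap}.

\textbf{Step 2: Bonds far from $\ga$.}
Let $d(x)$ be the Euclidean distance from a cell $x$ to $\ga \cup D^c$. Consider a link $b = xy$ with $d(x) > 10$, and let $r = d(x)/5$. Given $\ga$, continue Wilson's algorithm from $x$ and then from $y$. Let $\pi$ be the branch from $x$ up to its exit from $\mathbb B(x,r)$. If the walk from $y$ hits $\pi$ by the time it leaves this ball, then the tree path from $x$ to $y$ stays in $\mathbb B(x,r+1)$, and so $b \notin \cM$. By Theorem \ref{T:BM-local}(ii),
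\begin{equation}
\label{E:far}
\E(\# \cM \mid \ga) \le C \sum_{x \in D} (1 + d(x))^{-3/4+\kappa}.
\end{equation}

\textbf{Step 3: Neighbourhoods of $\ga$.}
By Theorems \ref{T:BM-length} and \ref{T:BM-local}(i), the following holds outside an event of probability $CL^3e^{-L^c}$. The path $\ga$ has length at most $L^{5/4+\kappa}$. Also, for each dyadic $r \ge 1$ and each cell $z$ at distance more than $5r$ from $D^c$, the branch from $z$ has at least $r^{5/4}L^{-\kappa}$ points in $\mathbb B(z,r)$.

Work on this event, and fix a dyadic $r \le 4L$. Choose a maximal $3r$-separated set among the points of $\ga$ at distance more than $5r$ from $D^c$. The balls of radius $r$ around these points are disjoint, and the branch from each point is a part of $\ga$. So there are at most $L^{5/4+2\kappa} r^{-5/4}$ such points. Every cell with $d(x) \le r$ is within $4r$ of one of them, or within $6r$ of $D^c$. Therefore
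$$
\#\{x \in D : d(x) \le r\} \le C r^2 L^{5/4+2\kappa} r^{-5/4} + CLr \le C L^{5/4+2\kappa} r^{3/4}.
$$
Summing \eqref{E:far} over dyadic scales gives $\E\, \#\cM \le C L^{5/4+3\kappa} \log L$. Since $\kappa$ was arbitrary, \eqref{E:swap} completes the proof.
\end{proof}

\end{document}
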